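\documentclass[prb,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{The $\beta$ function of two-dimensional Dirac fermions with random mass to all loop orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At two and at four loops, the $\beta$ function of the two-dimensional (2D) Dirac fermion with random mass has a zero at finite disorder strength. This zero has been identified with the tricritical point of class D superconductors. We obtain the $\beta$ function to all loop orders, for a running coupling defined by the Lyapunov spectrum of the transfer matrix. The derivation starts from the Bethe ansatz of the Gross-Neveu model with a chemical potential on $n$ flavors. In the quenched limit $n\to0$, the Bethe equation is solved in closed form by a conformal map. The resulting loop expansion is a Stieltjes series, and its Borel and Pad\'e sums equal a ratio of Bessel functions that vanishes at no positive coupling. Every even-loop truncation nevertheless has exactly one positive zero. This zero always violates the Chayes inequality, and it tends to the origin as the order grows. The finite-disorder fixed point is therefore produced by the truncation, and the summed perturbative flow reaches the clean Dirac fermion from every coupling.
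\end{abstract}

\maketitle

\section{Introduction}

Disordered 2D superconductors in class D~\cite{AZ} can be Anderson insulators, topological superconductors, or thermal metals~\cite{SF,BSZ,Chalker}. In lattice models the three phases meet at a tricritical point~\cite{Medvedyeva,Wang}. The transition between the two insulating phases is described by a Dirac fermion with a random mass, and weak disorder of this type is marginally irrelevant~\cite{DD,LFSG}. It is natural to ask whether the same field theory also describes the tricritical point.

Pan, Wang, Ohtsuki and Shindou~\cite{Pan} addressed this question with the renormalization group (RG). Their two-loop equation, $\partial g/\partial l=-g^2+g^3/2$, has an unstable fixed point at $g_c=2$ with critical exponent $\nu=1/2$. The four-loop $\beta$ function of the Gross-Neveu (GN) model~\cite{GLS} gave them $g_c\approx0.655$ and $\nu\approx0.60$. They identified this fixed point with the tricritical point, and it has since been used to locate the onset of the thermal metal~\cite{Usoltcev}. There are reasons for caution. The zero is absent at one and three loops, and both values of $\nu$ violate the Chayes inequality $\nu\geq1$~\cite{Chayes}. A similar zero of the GN model at finite flavor number was found not to be robust~\cite{Choi}. Metallic conduction has been argued to require vortices~\cite{RL}, and simulations of the continuum Dirac equation found no metal~\cite{Bardarson}. One more loop order would not decide the issue.

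All-order $\beta$ functions are known for Dirac fermions in a chiral symmetry class~\cite{GLL}. A general formula was proposed for current-current interactions~\cite{GLM}, but it disagrees with an explicit four-loop calculation~\cite{LW}. A massless $S$ matrix for the replica limit of the GN model was proposed in Ref.~\cite{Cabra}. To our knowledge, no all-order RG equation has been derived for the random mass.

In this paper we derive one. Let $h(k)$ be the Lyapunov exponent of the transfer matrix at transverse wave number $k$. Define the running coupling by $g=d(h^2)/d(k^2)-1$, and put $l=-\ln k$. We find
\begin{equation}
\frac{\partial g}{\partial l}=-g^2\,\frac{k}{h},\qquad
k=\Lambda\,\frac{K_1(1/g)-K_0(1/g)}{g},\qquad h=\Lambda K_0(1/g)-k .
\label{main}
\end{equation}
Here $K_0$ and $K_1$ are modified Bessel functions and $\Lambda$ is an RG-invariant scale. The precise statement is that the expansion of Eq.~(\ref{main}) in $g$ is the perturbation series to all orders, and that Eq.~(\ref{main}) is the Borel sum of this series. The right side of the RG equation is negative for every $g>0$.

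The external inputs are perturbative renormalizability and the standard Bethe ansatz solution of the GN model at integer flavor numbers~\cite{ZZ,FNW,Fendley,Benini}. We do not assume a Bethe ansatz at zero replicas. The use of a Bethe ansatz free energy to define a $\beta$ function follows Fateev, Kazakov and Wiegmann~\cite{FKW}, who treated the large-$N$ principal chiral field. Continuing $n$-particle bound states to $n\to0$ is familiar from directed polymers~\cite{Kardar}. The new steps are to identify the Lyapunov spectrum with the zero-rank limit of the GN Bethe equation, to solve that limit, and to sum the result.

The paper is arranged as follows. Section~\ref{sec:model} defines the model and the running coupling. Section~\ref{sec:field} relates them to the GN model and justifies the replica limit order by order. Section~\ref{sec:ren} solves the Bethe equation and derives the RG equation. Section~\ref{sec:flow} sums the series and explains the zeros of its truncations. Section~\ref{sec:other} compares the result with known results for related models, and Sec.~\ref{sec:sum} discusses its scope. Two appendices contain the weak-coupling expansions.

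\section{Random-mass Dirac fermion and its Lyapunov spectrum}
\label{sec:model}

We set the velocity to one and consider
\begin{equation}
H=-i(\sigma_1\partial_1+\sigma_2\partial_2)+V(\bm x)\sigma_3,\qquad
\langle V(\bm x)V(\bm x')\rangle=\Delta_3\,\delta_{\Lambda_0}(\bm x-\bm x').
\end{equation}
The mass $V$ is Gaussian with zero mean. The function $\delta_{\Lambda_0}$ is a delta function smeared isotropically over a length $1/\Lambda_0$. Corrections that vanish as a power of $k/\Lambda_0$ are dropped, as usual in renormalized perturbation theory.

Put the system on a cylinder of length $L$ along $x_1$ and circumference $W$. At zero energy,
\begin{equation}
\partial_1\psi=(-i\sigma_3\partial_2-V\sigma_2)\psi .
\end{equation}
The transfer matrix $T$ of this equation obeys $T^\dagger\sigma_1T=\sigma_1$, so its Lyapunov exponents form pairs $\pm\lambda_j$. We describe their distribution by
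\begin{equation}
k(h)=\lim_{W\to\infty}\frac{\pi}{W}\,\#\{j:\ 0<\lambda_j<h\},
\end{equation}
and write $h(k)$ for the inverse function. In a clean system with uniform mass $m$, $k$ is the transverse wave number and $h^2=k^2+m^2$. The quantities
\begin{equation}
u\equiv\frac hk,\qquad
g\equiv\frac{d(h^2)}{d(k^2)}-1=u^2-1+u\frac{du}{d\ln k}
\label{defg}
\end{equation}
therefore measure the disorder at the scale $k$. Appendix~\ref{app:first} shows that $g=\Delta_3/\pi+O(\Delta_3^2)$, which is the normalization of Ref.~\cite{Pan}. Since $g$ is an observable, its flow is independent of the form of the isotropic cutoff.

The Lyapunov spectrum is generated by an imaginary vector potential~\cite{HN,Schuessler}. Let
\begin{equation}
D_h=\sigma_3H-h\gamma_1=\bm\gamma\cdot\bm\partial-h\gamma_1+V,\qquad
\gamma_1=\sigma_2,\quad\gamma_2=-\sigma_1 .
\end{equation}
With antiperiodic boundary conditions along $x_1$, $\det D_h\propto\det(e^{-hL/2}+e^{hL/2}T)$. At large $L$, a pair $\pm\lambda_j$ contributes $L\max(h,\lambda_j)$ to $\ln|\det D_h|$. Hence
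\begin{equation}
F(h)\equiv\lim\frac1{LW}\Big\langle\ln\Big|\frac{\det D_h}{\det D_0}\Big|\Big\rangle,
\qquad k=\pi F'(h).
\label{defF}
\end{equation}

\section{Field theory for the Lyapunov spectrum}
\label{sec:field}

\subsection{Replica action}

For integers $1\le n\le R$, the average $Z_{n,R}(h)=\langle(\det D_h)^n(\det D_0)^{R-n}\rangle$ is the partition function of
\begin{equation}
S_{\rm eff}=\int d^2\bm x\bigg[\sum_{\alpha=1}^R\bar\psi_\alpha(\bm\gamma\cdot\bm\partial-h_\alpha\gamma_1)\psi_\alpha
-\frac{\Delta_3}2\Big(\sum_{\alpha=1}^R\bar\psi_\alpha\psi_\alpha\Big)^2\bigg].
\label{action}
\end{equation}
Here $h_\alpha=h$ for $\alpha\le n$, and $h_\alpha=0$ otherwise. This is the $O(2R)$ GN model with a chemical potential on $n$ flavors. Define
\begin{equation}
F_{n,R}(h)=\lim\frac1{nLW}\ln\frac{Z_{n,R}(h)}{Z_{n,R}(0)},
\end{equation}
and define $k$, $u$ and $g$ from $F_{n,R}$ by Eqs.~(\ref{defg}) and (\ref{defF}).

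Every fermion loop in a vacuum diagram carries a factor $n$ or $R-n$, and the $h$-dependent diagrams contain at least one factor $n$. Each order of $F_{n,R}$ is thus a polynomial in $n$ and $R$. Its value at $n=R=0$ is the corresponding order of the quenched average $F$.

The model is renormalizable with one coupling, and $h$ couples to a conserved charge. In terms of a renormalized coupling $\bar g$ at the scale $h$,
\begin{equation}
F_{n,R}=\frac{h^2}{2\pi}\Big[1-\frac{\bar g}2+\sum_{j\ge2}f_j(n,R)\,\bar g^j\Big].
\label{Fpert}
\end{equation}
The $f_j$ are polynomials, and so are the coefficients of the $\beta$ function of $\bar g$. Equation~(\ref{Fpert}) gives $g=\bar g+O(\bar g^2)$, and inverting this series preserves polynomial dependence. We conclude that
\begin{equation}
u=1+\sum_{j\geq1}u_j(n,R)\,g^j,\qquad u_1=\tfrac12,
\label{useries}
\end{equation}
where every $u_j(n,R)$ is a polynomial. By Eq.~(\ref{defg}), this one series also determines the $\beta$ function of $g$.

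\subsection{Bethe ansatz}

Write
\begin{equation}
b=R-1,\qquad a=\frac1{2b}.
\end{equation}
For integers $1\le n\le R-2$, the GN model has particles in the antisymmetric tensor representation of rank $n$. Their mass is $M\sin(\pi na)/\sin(\pi a)$, where $M$ is the fermion mass~\cite{ZZ}. We use the following established result~\cite{FNW,Fendley,Benini}. The ground state of Eq.~(\ref{action}) at finite density is a Fermi sea of the highest-weight particles of rank $n$. Their rapidity density $\chi$ obeys
\begin{equation}
\int_{-B}^{B}d\theta'\,r_n(\theta-\theta')\chi(\theta')=\mu_n\cosh\theta\quad(|\theta|<B),
\qquad\mu_n=\frac{M\sin\pi na}{n\sin\pi a},
\label{bethe}
\end{equation}
where the kernel has the Fourier transform
\begin{equation}
r_n(\omega)=e^{\pi a|\omega|}\,
\frac{\cosh[\pi(\frac12-na)\omega]}{\cosh(\pi\omega/2)}\,
\frac{\sinh(\pi na\omega)}{n\sinh(\pi a\omega)} .
\label{kernel}
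\end{equation}
We have divided both sides of the usual equation by $n$. The charge density per charged flavor is $k/\pi$. With $e$ the energy density per charged flavor,
\begin{equation}
k=\frac12\int_{-B}^B\chi\,d\theta,\qquad
e=\frac{\mu_n}{2\pi}\int_{-B}^B\chi\cosh\theta\,d\theta,\qquad
h=\pi\frac{de}{dk}.
\label{obs}
\end{equation}
The expansion of these quantities at large $B$ is the perturbation series of Eq.~(\ref{action}).

\subsection{Continuation in $n$ and $R$}
\label{sec:cont}

Equations~(\ref{bethe})--(\ref{obs}) make sense for all real $a>0$ and $0\le na<1/2$. Appendix~\ref{app:WH} shows that throughout this range, including $n=0$, their solution has an expansion of the form (\ref{useries}). It also shows that each coefficient is a polynomial in $n$, $a$ and $1/a$.

We now have two expressions for $u_j$, one from Feynman diagrams and one from Eq.~(\ref{bethe}). Both are rational in $(n,R)$, and they agree at all integer points with $1\le n\le R-2$. A polynomial that vanishes at all these points is zero, so the two expressions are identical. We may therefore compute $u_j(0,R)$ from Eq.~(\ref{bethe}) at $n=0$ and real $R>1$, and then evaluate the resulting polynomial at $R=0$.

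\section{Renormalization to all orders}
\label{sec:ren}

\subsection{Conformal map}

At $n=0$ the kernel becomes
\begin{equation}
r_0(\omega)=\pi a|\omega|\,\big[1+\coth(\pi a|\omega|)\big].
\label{r0}
\end{equation}
This has an electrostatic meaning. Set $\chi=0$ for $|\theta|>B$. Extend it harmonically to the half-plane $\im\theta>0$, and also to the strip $-\pi a<\im\theta<0$ with the value zero on the lower edge. The normal derivative then drops across the real axis by an amount whose Fourier transform is $|\omega|[1+\coth(\pi a|\omega|)]\tilde\chi(\omega)$. The finite-energy solution of $r_0*\chi=f$ on $(-B,B)$ is therefore
\begin{equation}
\chi(\theta)=\frac1{\pi a}\int_{-B}^Bd\theta'\,\mathcal G(\theta,\theta')f(\theta').
\label{inverse}
\end{equation}
Here $\mathcal G$ is the Dirichlet Green function of $-\nabla^2$ in the half-plane $\im\theta>-\pi a$, cut along $(-\infty,-B]$ and $[B,\infty)$.

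This domain is simply connected. It is the image of the upper half $w$ plane under the Schwarz-Christoffel map
\begin{equation}
\theta(w)=2ay\,w+a\ln\frac{w+1}{w-1},\qquad
\theta'(w)=2ay\,\frac{w^2-w_0^2}{w^2-1},\qquad w_0^2=1+\frac1y ,
\label{map}
\end{equation}
where $y>0$ is a parameter. The interval $(-1,1)$ maps to the line $\im\theta=-\pi a$. The points $\pm w_0$ map to the tips $\pm B$, with
\begin{equation}
B=2a\big[\sqrt{y(y+1)}+\operatorname{arsinh}\sqrt y\,\big].
\end{equation}
As $y$ increases from $0$ to $\infty$, so does $B$. The Green function is
\begin{equation}
\mathcal G=\frac1{2\pi}\ln\Big|\frac{w-\bar w'}{w-w'}\Big| .
\end{equation}

\subsection{Dependence on the Fermi rapidity}

Let $A_\pm(w)=1/(w\mp w_0)$. At fixed $\theta$, Eq.~(\ref{map}) gives
\begin{equation}
\partial_yw=-\frac{2aw}{\theta'(w)}=-\frac wy-\frac{A_+(w)+A_-(w)}{2y^2}.
\end{equation}
It follows that $\partial_y\ln(w-w')=-1/y+\sum_\pm A_\pm(w)A_\pm(w')/2y^2$, and likewise with $w'$ replaced by $\bar w'$. We obtain a variational formula of Hadamard's type,
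\begin{equation}
\partial_y\mathcal G=\frac1{2\pi y^2}\sum_\pm\im A_\pm(w)\,\im A_\pm(w').
\label{hadamard}
\end{equation}

The preimage of $(-B,B)$ is an arc from $-w_0$ to $w_0$. Together with its mirror image, it forms a clockwise loop around $[-1,1]$. The function $\theta(w)$ is odd, and it is analytic outside $[-1,1]$. For $f=1$ or $f=\cosh\theta$ we thus have
\begin{equation}
\int_{-B}^Bf\,\im A_\pm\,d\theta
=-2\pi ay\oint\frac{dw}{2\pi i}\,f(\theta(w))\frac{w\pm w_0}{w^2-1}
=-2\pi ay\,J[f],
\label{loop}
\end{equation}
where
\begin{equation}
J[f]\equiv\oint\frac{dw}{2\pi i}\,\frac{w\,f(\theta(w))}{w^2-1},\qquad J[1]=1 .
\end{equation}
The contour runs counterclockwise around $[-1,1]$. The term containing $w_0$ drops out, because an even function of $w$ has zero integral on this contour.

Since $\mathcal G$ vanishes at the tips, the motion of the endpoints does not contribute to a derivative in $y$. Equations~(\ref{hadamard}) and (\ref{loop}) give
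\begin{equation}
\frac d{dy}\,\frac1{\pi a}\int_{-B}^B\!\int_{-B}^B f_1(\theta)\,\mathcal G\,f_2(\theta')\,d\theta\,d\theta'
=4a\,J[f_1]J[f_2].
\end{equation}
Applying this to Eqs.~(\ref{obs}) and (\ref{inverse}), we find $dk/dy=2a\mu_0J[\cosh]$ and $de/dy=(2a/\pi)\mu_0^2J[\cosh]^2$. Therefore
\begin{equation}
h=\mu_0J[\cosh],\qquad\frac{dk}{dy}=2ah .
\label{ode1}
\end{equation}

\subsection{RG equation}

To close Eq.~(\ref{ode1}), define
\begin{equation}
\mathcal I[\varphi]=\mu_0\oint\frac{dw}{2\pi i}\,e^{\theta(w)}\varphi(w),\qquad
\frac d{dy}\mathcal I[\varphi]=2a\,\mathcal I[w\varphi].
\end{equation}
By parity, $h=\mathcal I[w/(w^2-1)]$. The functions $k$ and $\mathcal I[1/(w^2-1)]$ both have the derivative $2ah$, and both vanish at $y=0$. They are therefore equal. The identity $\mathcal I[\theta']=0$ then reads $y\,\mathcal I[1]=k$. Consequently $dh/dy=2a\,\mathcal I[w^2/(w^2-1)]=2a(k/y+k)$, and we arrive at the linear system
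\begin{equation}
b\,\frac{dk}{dy}=h,\qquad b\,\frac{dh}{dy}=\Big(1+\frac1y\Big)k .
\label{ode}
\end{equation}

Dividing one equation by the other gives $d(h^2)/d(k^2)=1+1/y$. The parameter of the conformal map is thus the inverse running coupling, $y=1/g$. With $l=-\ln k$, Eq.~(\ref{ode}) becomes
\begin{equation}
\frac{\partial g}{\partial l}=\frac{b\,g^2}{u(g)},\qquad
u^2-b\,g^2\frac{du}{dg}=1+g .
\label{riccati}
\end{equation}
The second equation determines the series (\ref{useries}) at $n=0$:
\begin{equation}
u_1=\tfrac12,\qquad
2u_j=b\,(j-1)\,u_{j-1}-\sum_{i=1}^{j-1}u_iu_{j-i}\quad(j\ge2).
\label{recursion}
\end{equation}
These coefficients are polynomials in $b=R-1$. By Sec.~\ref{sec:cont}, they are the perturbative coefficients for every $R$. The first equation in (\ref{riccati}) also holds as a series for every $R$, since it follows from the second and Eq.~(\ref{defg}).

The random-mass Dirac fermion has $R=0$, that is, $b=-1$. Its RG equation begins
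\begin{equation}
\frac{\partial g}{\partial l}
=-g^2+\frac12g^3-\frac58g^4+\frac{17}{16}g^5-\frac{287}{128}g^6+\frac{1451}{256}g^7-\cdots,
\label{series}
\end{equation}
and Eq.~(\ref{recursion}) supplies every further order.

\section{RG flow of the Dirac fermion with random mass}
\label{sec:flow}

\subsection{Closed form}

Consider the functions
\begin{equation}
k=\Lambda\int_1^\infty\frac{e^{-ys}\,ds}{(s-1)^{1/2}(s+1)^{3/2}},\qquad h=-\frac{dk}{dy}.
\label{laplace}
\end{equation}
An integration by parts gives
\begin{equation}
\frac{d^2k}{dy^2}-k=\Lambda\int_1^\infty e^{-ys}\Big(\frac{s-1}{s+1}\Big)^{1/2}ds=\frac ky .
\end{equation}
So they solve Eq.~(\ref{ode}) with $b=-1$. The middle expression equals $\Lambda[K_1(y)-K_0(y)]$, and Eq.~(\ref{laplace}) also gives $h+k=\Lambda K_0(y)$. These are the functions in Eq.~(\ref{main}).

By Watson's lemma, their ratio $u=h/k$ has an asymptotic expansion $1+O(g)$. This expansion solves Eq.~(\ref{riccati}), so it is the series (\ref{recursion}). We next show that the closed form is the sum of that series.

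\subsection{Summation of the loop expansion}

We use the classical construction of continued fractions from contiguous relations~\cite{Wall}. Let
\begin{equation}
I(p,q)=\frac1{\Gamma(p)}\int_0^\infty e^{-t}\,t^{p-1}(1+gt/2)^{-q}\,dt>0 .
\end{equation}
Setting $s=1+gt$ in Eq.~(\ref{laplace}) gives $u+1=2I(\frac12,\frac12)/I(\frac12,\frac32)$. Splitting off a factor $1+gt/2$, or integrating by parts, gives respectively
\begin{align}
I(p,q)&=I(p,q+1)+\tfrac12pg\,I(p+1,q+1),\\
I(p,q)&=I(p+1,q)+\tfrac12qg\,I(p+1,q+1).
\end{align}
Applying the two relations alternately, we obtain
\begin{equation}
\frac1u=\cfrac1{1+\cfrac{\kappa_1g}{1+\cfrac{\kappa_2g}{1+\cdots}}},\qquad
\kappa_1=\frac12,\quad\kappa_{2j}=\kappa_{2j+1}=\frac{2j+1}4 .
\label{cf}
\end{equation}
At each finite stage the remaining tail is a ratio of two functions $I$, and so is positive. Hence $1/u$ lies between any two consecutive convergents. The first two give
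\begin{equation}
-g^2<\frac{\partial g}{\partial l}<-\frac{g^2}{1+g/2}\qquad\text{for all }g>0 .
\label{bounds}
\end{equation}

Write the expansion of Eq.~(\ref{cf}) as $\sum_j(-1)^jc_jg^j$. We need three standard facts~\cite{Wall}. First, for positive $\kappa_j$ the $c_j$ are the moments of a probability measure $\rho$ on $[0,\infty)$. Second, $c_j$ is a polynomial in the $\kappa$'s with nonnegative integer coefficients, and it contains the term $\kappa_1\cdots\kappa_j$. Third, if $\sum_jc_j^{-1/2j}=\infty$, then $\rho$ is unique and the convergents tend to $\int d\rho(s)/(1+gs)$ for $g>0$.

Euler's fraction, with $\kappa_{2j-1}=\kappa_{2j}=j$, has the moments $j!$. Its coefficients dominate ours, so
\begin{equation}
\kappa_1\cdots\kappa_j\le c_j\le j!\,.
\label{moments}
\end{equation}
The upper bound verifies the convergence condition. The lower bound shows that $\rho$ has unbounded support. Thus
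\begin{equation}
\frac{\partial g}{\partial l}=-g^2\int_0^\infty\frac{d\rho(s)}{1+gs}.
\label{stieltjes}
\end{equation}

The convergents are the diagonal and subdiagonal Pad\'e approximants, so the Pad\'e sum is Eq.~(\ref{main}). The Borel transform $\sum_j(-t)^jc_j/j!$ converges for $|t|<1$ and equals $\int e^{-ts}d\rho(s)$. Its Laplace transform is the integral in Eq.~(\ref{stieltjes}), so the Borel sum is the same function.

By Eq.~(\ref{bounds}), the summed flow has no fixed point at $g>0$. At the two-loop value $g=2$, for instance, $\partial g/\partial l<-2$. A smooth invertible change of coupling cannot create a fixed point. Nor is there one at infinite coupling, because $g$ diverges at the finite scale $k=\Lambda$.

\subsection{Zeros of the truncated $\beta$ functions}

The $N$-loop truncation of Eq.~(\ref{series}) is $-g^2\Pi_N(g)$, with
\begin{equation}
\Pi_N(g)=\sum_{j<N}(-1)^jc_jg^j=\int d\rho(s)\,\frac{1-(-gs)^N}{1+gs}.
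\label{trunc}
\end{equation}
For odd $N$ the integrand is positive, so there is no positive zero.

For even $N$, the function $(1-x^N)/(1+x)$ decreases from $1$ to $-\infty$ on $x\ge0$. Hence $\Pi_N$ has exactly one positive zero $g_N$. The first three are $g_2=2$, $g_4\approx1.025$ and $g_6\approx0.73$. Write
\begin{equation}
\Pi_N=\frac1u-T_N,\qquad T_N(g)=\int d\rho(s)\,\frac{(gs)^N}{1+gs}.
\end{equation}
The support of $\rho$ is unbounded, so $T_N(g)\to\infty$ for each fixed $g>0$. It follows that
\begin{equation}
g_N\to0\qquad(N\to\infty).
\end{equation}

The apparent critical exponent at this zero is given by $1/\nu_N=-g_N^2\Pi_N'(g_N)$. The function $1/u$ is decreasing, $gT_N'\ge(N-1)T_N$, and $T_N=1/u$ at $g_N$. With Eq.~(\ref{bounds}), these facts give
\begin{equation}
\frac1{\nu_N}>\frac{(N-1)\,g_N}{1+g_N/2}.
\label{nubound}
\end{equation}
For $N\ge4$, take $g_*=1/(N-\frac32)$. Equation~(\ref{moments}) gives $T_N(g_*)\le N!\,g_*^N$. This bound decreases with $N$ and is below $0.62$ at $N=4$, whereas $1/u(g_*)>5/6$. So $\Pi_N(g_*)>0$, which means $g_N>g_*$. The right side of Eq.~(\ref{nubound}) increases with $g_N$ and equals one at $g_*$. Together with $\nu_2=1/2$, this proves
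\begin{equation}
\nu_N<1\qquad\text{for every even }N .
\end{equation}

Reference~\cite{Pan} found this pattern through four loops in the minimal subtraction scheme. There was no zero at odd order, the even-order zero moved toward the origin, and the Chayes inequality failed. In the present scheme the pattern continues to all orders, although the summed $\beta$ function has no zero.

\subsection{Uniform mass and dynamical exponent}

The scaling dimension of the uniform mass and the dynamical exponent are $d_m=1-g/2+O(g^2)$ and $z=1+g/2+O(g^2)$~\cite{Pan}. Rescaling the mass or the frequency by a factor $Z(g)=1+O(g)$ shifts the corresponding function by $-(g^2/u)\,d\ln Z/dg$. This can remove all terms beyond one loop. Such terms have an invariant value only at a zero of the $\beta$ function.

The only zero is $g=0$, where $d_m=z=1$. The approach to it follows from Eq.~(\ref{laplace}):
\begin{equation}
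\frac1g+\frac12\ln\frac1g=\ln\frac{\sqrt{\pi/8}\,\Lambda}{k}+O(g).
\end{equation}
The summed flow thus gives Ising criticality, with the known logarithmic corrections~\cite{DD}, along the whole line of zero mean mass.

\section{Comparison with results for related models}
\label{sec:other}

\subsection{Gross-Neveu model}

For general $R$, Eq.~(\ref{riccati}) gives
\begin{equation}
\frac{\partial g}{\partial l}=(R-1)\Big[g^2-\frac12g^3+\frac{5-2R}8\,g^4+\cdots\Big].
\end{equation}
Only the first two coefficients are independent of the scheme. With the normalization found in Appendix~\ref{app:first}, both agree with the diagrammatic result for every $R$~\cite{GLS}. At $R=0$ they agree with Ref.~\cite{Pan}.

The third coefficient can be checked as well, because it does not depend on $n$ (Appendix~\ref{app:WH}). Define $\tilde\alpha$ by $1/\tilde\alpha-a\ln\tilde\alpha=\ln k+{\rm const}$. Integrating $h=\pi\,de/dk$ with Eq.~(\ref{recursion}) gives
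\begin{equation}
\frac{2\pi e}{k^2}=1+a\tilde\alpha+\frac{a(a+2)}2\tilde\alpha^2+\frac{a(3-a)}2\tilde\alpha^3+\cdots,
\end{equation}
where the constant has been fixed by the $\tilde\alpha^2$ term. This is the series obtained for $n=1$ by a different method~\cite{MR}.

A further check is the mass gap. For $R>1$, the solution of Eq.~(\ref{ode}) with $k=0$ and $h=\mu_0$ at $y=0$ is a Whittaker function,
\begin{equation}
k=\frac{\mu_0}2\,\mathcal M_{-a,1/2}(4ay)\simeq\frac M2\,\Gamma(1-a)\,(4ay)^ae^{2ay}\qquad(y\to\infty).
\end{equation}
We used $\mu_0=M\,\Gamma(1+a)\Gamma(1-a)$. The second-order coefficient relating $g$ to the $\overline{\rm MS}$ coupling is linear in $R$. Hence $M/\Lambda_{\overline{\rm MS}}=C_1C_2^{\,a}/\Gamma(1-a)$, with constants $C_1$ and $C_2$. This is the dependence on $a$ found by Forg\'acs, Niedermayer and Weisz~\cite{FNW}.

\subsection{Random chemical potential}

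Replacing $V\sigma_3$ in $H$ by a scalar potential amounts to replacing $V$ in $D_h$ by $iV$. The two perturbation series are therefore related by a sign change of the disorder strength~\cite{Schuessler,Pan}. With $g_0=-g$, we obtain the all-order RG equation for scalar disorder,
\begin{equation}
\frac{\partial g_0}{\partial l}=g_0^2\sum_{j\geq0}c_j\,g_0^j
=g_0^2+\frac12g_0^3+\frac58g_0^4+\frac{17}{16}g_0^5+\cdots .
\end{equation}
All of its coefficients are positive, so it has no positive zero at any loop order.

\section{Summary and Discussion}
\label{sec:sum}

We have determined the $\beta$ function and the Lyapunov spectrum of the 2D random-mass Dirac fermion to all orders in the disorder strength. Both are given by Eq.~(\ref{main}). The loop expansion is a Stieltjes series whose sum is negative at every positive coupling. The finite-disorder zero found at two and four loops has a counterpart at every even order, but it does not survive summation. The exponents evaluated at that zero should therefore not be assigned to the tricritical point.

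The result has two limitations. First, it rests on the Bethe ansatz for the integer-flavor GN model, which is well tested but is not a mathematical theorem. Second, it concerns perturbation theory and its sum. Terms of order $e^{-{\rm const}/g}$ and powers of $k/\Lambda_0$ are not determined, and they matter in a lattice model with strong disorder. We therefore do not question the tricritical point seen in lattice simulations~\cite{Medvedyeva,Wang}, and we do not compute its exponents. Our result shows that a description of that point needs something beyond the summed loop expansion of the random mass, such as vortices or operators that are irrelevant at the clean fixed point. This agrees with Refs.~\cite{RL,Bardarson}.

Equation~(\ref{main}) can be tested with the transfer-matrix method. On a wide cylinder with isotropic disorder, it predicts the $j$th Lyapunov exponent at $k=\pi j/W$, for $1\ll j\ll\Lambda_0W$, with $\Lambda$ as the only parameter.

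\appendix

\section{First order in the disorder strength}
\label{app:first}

Let $G_h$ be the Green function of $D_h$ at $V=0$. It is linear in the $\gamma_\mu$, so the diagram with two fermion loops vanishes. For all $n$ and $R$, the first-order term is then
\begin{equation}
\delta F=-\frac{\Delta_3}2\int d^2\bm x\,\delta_{\Lambda_0}(\bm x)\,
\tr\big[G_h(\bm x)G_h(-\bm x)-G_0(\bm x)G_0(-\bm x)\big].
\end{equation}
The function $e^{-hx_1}G_h$ satisfies the same differential equation as $G_0=\bm\gamma\cdot\bm x/(2\pi\bm x^2)$. Therefore
\begin{equation}
G_h(\bm x)=e^{hx_1}\big[G_0(\bm x)+Y+Y_\mu x_\mu+O(\bm x^2)\big],\qquad\gamma_\mu Y_\mu=0 .
\end{equation}
The constant matrix $Y$ is fixed by the clean density, $-\tr(\gamma_1Y)=F'(h)=h/\pi$, which gives $Y=-h\gamma_1/2\pi$.

The exponential factors cancel in the product of Green functions. The cross terms between $G_0$ and $Y$ cancel because $G_0$ is odd. Those between $G_0$ and $Y_\mu$ have an angular average proportional to $\tr(\gamma_\mu Y_\mu)=0$. What remains is $\delta F=-\frac12\Delta_3\tr Y^2=-\Delta_3h^2/4\pi^2$. Thus $k=h(1-\Delta_3/2\pi)$ and $g=\Delta_3/\pi$ at this order.

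\section{Weak-coupling expansion of the Bethe equation}
\label{app:WH}

We establish the dependence on $n$ and $a$ used in Sec.~\ref{sec:cont}. The method is the Wiener-Hopf expansion of Refs.~\cite{FNW,MMR}, written in a form that includes $n=0$.

The reflection formulas for the gamma function give $r_n(\omega)=1/[G_+(\omega)G_+(-\omega)]$, where
\begin{equation}
G_+(i\xi)=e^{a\xi\ln\xi+C\xi}P(\xi),\qquad
P(\xi)=\frac{\Gamma\big(\frac12+(\frac12-na)\xi\big)\,\Gamma(1+na\xi)}
{\Gamma(\frac12+\frac12\xi)\,\Gamma(1+a\xi)} .
\end{equation}
The factor $G_+$ is analytic and nonzero in the upper half-plane. We choose the real constant $C$ so that $G_+$ has no exponential dependence at infinity. It then tends to a constant for $n>0$ and decays as $\xi^{-1/2}$ for $n=0$. We have $P(0)=1$, and the Taylor coefficients of $P$ are polynomials in $n$ and $a$.

Extend $\chi$ by zero outside $[-B,B]$. The Fourier transform of Eq.~(\ref{bethe}) is
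\begin{equation}
r_n(\omega)\tilde\chi(\omega)=e^{i\omega B}X(\omega)+e^{-i\omega B}X(-\omega).
\end{equation}
Here $X$ is analytic in the upper half-plane apart from the pole term $\mu_ne^B/[2(1+i\omega)]$. With $Q=G_+X$ and $S(\omega)=G_+(-\omega)/G_+(\omega)$, this becomes
\begin{equation}
\frac{e^{-i\omega B}\tilde\chi(\omega)}{G_+(-\omega)}=Q(\omega)+e^{-2i\omega B}S(-\omega)Q(-\omega).
\label{WH}
\end{equation}
The left side is analytic in the lower half-plane.

All terms of Eq.~(\ref{WH}) are $O(1/\omega)$ at infinity. For $n>0$ this holds because $\chi$ is bounded. For $n=0$, Eqs.~(\ref{inverse}) and (\ref{map}) show that $\chi$ vanishes as a square root at $\pm B$, and that $r_0*\chi$ has an inverse square root singularity just outside. Then $X=O(\omega^{-1/2})$, and the decay of $G_+$ gives the same bound. In both cases we may project Eq.~(\ref{WH}) onto the parts analytic in the two half-planes.

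Put $Q_0=\mu_nG_+(i)e^B/2$ and $q(\xi)=Q(i\xi)/Q_0$. The upper projection is
\begin{equation}
q(\xi)=\frac1{1-\xi}+\frac1{2\pi iQ_0}\int_{-\infty}^\infty d\omega\,
\frac{e^{2i\omega B}S(\omega)Q(\omega)}{\omega+i\xi}.
\end{equation}
Equation~(\ref{WH}) at $\omega=0$ gives $k=Q_0\,q(0)$. Its lower projection at $\omega=-i$ gives $e=Q_0^2\,p/\pi$, where
\begin{equation}
p=\frac12+\frac1{2\pi iQ_0}\int_{-\infty}^\infty d\omega\,
\frac{e^{2i\omega B}S(\omega)Q(\omega)}{\omega-i}.
\end{equation}

Now raise the contours to $\im\omega=1/2$. No pole is crossed for $0\le na<1/2$. The function $S$ has a cut on the imaginary axis, with
\begin{equation}
S(i\xi\pm0)=e^{-2a\xi\ln\xi-2C\xi\mp i\pi a\xi}\,\frac{P(-\xi)}{P(\xi)} .
\end{equation}
Up to terms exponentially small in $B$, only this cut contributes:
\begin{gather}
q(\xi)=\frac1{1-\xi}-\int_0^{1/2}\frac{\eta(\xi')q(\xi')}{\xi+\xi'}\,d\xi',\qquad
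p=\frac12+\int_0^{1/2}\frac{\eta(\xi)q(\xi)}{1-\xi}\,d\xi,\label{qeq}\\
\eta(\xi)=\frac{\sin\pi a\xi}{\pi}\,e^{-2(B+C)\xi-2a\xi\ln\xi}\,\frac{P(-\xi)}{P(\xi)} .
\end{gather}

Define the small parameter $v$ by $1/v-2a\ln v=2(B+C)$, and set $\xi=vs$. Then
\begin{equation}
\eta(vs)=\frac{\sin\pi avs}{\pi}\,e^{-s-2avs\ln s}\,\frac{P(-vs)}{P(vs)} .
\label{eta}
\end{equation}
This has an expansion in $v$ that starts with $avs\,e^{-s}$. Each coefficient is $se^{-s}$ times a polynomial in $n$, $a$, $s$ and $s\ln s$. The constant $C$, which is not polynomial in $n$, has disappeared.

The integral operator in Eq.~(\ref{qeq}) is $O(v)$. A finite number of iterations therefore determines each order in $v$, and the integrals converge on $0<s<\infty$. So $q(0)=1-av+\cdots$ and $p=\frac12+av^2+\cdots$ are power series in $v$ whose coefficients are polynomials in $n$ and $a$. The same is true of
\begin{equation}
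E\equiv\frac{2\pi e}{k^2}=\frac{2p}{q(0)^2}=1+2av+O(v^2).
\end{equation}

We also have $\ln k=B+\ln q(0)+{\rm const}$ and $dB/dv=-(1+2av)/2v^2$. Thus $d/d\ln k=-2v^2[1+O(v)]\,d/dv$, again with polynomial coefficients. Equations~(\ref{obs}) and (\ref{defg}) now give
\begin{equation}
u=E+\frac12\frac{dE}{d\ln k}=1+2av+O(v^2),\qquad g=4av+O(v^2).
\end{equation}
Eliminating $v$ requires only division by powers of $a$. Every coefficient of $u(g)$ is therefore a polynomial in $n$, $a$ and $1/a$, valid for $a>0$ and $0\le na<1/2$.

Finally, $n$ enters Eq.~(\ref{eta}) only through $\ln[P(-\xi)/P(\xi)]$, which is odd in $\xi$. Its linear term can be absorbed into $C$, and its cubic term first affects $u$ and $g$ at order $v^4$. The $\beta$ function is thus independent of $n$ through three loops.

\end{document}
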